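\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}^n}
\newcommand{\cK}{\mathcal{K}^n_o}
\newcommand{\cH}{\mathcal{H}^{n-1}}
\newcommand{\qv}{\mathcal{V}}
\newcommand{\qw}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inte}{int}

\title{A short proof that the $L_p$-Steiner quermassintegrals are valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tatarko and Werner showed that the $L_p$-Steiner quermassintegrals are
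homogeneous, rotation and reflection invariant valuations on the convex bodies
with inner and outer rolling balls. We give a short proof of this theorem, valid
for all $p\neq -n$. Two convex bodies have the same curvatures at almost every
common boundary point, and so the valuation property is just the additivity of
one integral. A convexity argument in one variable shows that the rolling balls
persist, with the same radii, when a convex union and the corresponding
intersection are formed.
\end{abstract}

\section{Introduction and Results}

Among the basic functionals of the $L_p$ Brunn Minkowski theory are the $L_p$
affine surface areas, which go back to Lutwak \cite{Lutwak},
\[
as_p(K)=\int_{\partial K}\langle x,N_K(x)\rangle^{\frac{n(1-p)}{n+p}}\,
H_{n-1}(x)^{\frac{p}{n+p}}\,d\cH(x).
\]
Here $N_K$ is the outer unit normal and $H_{n-1}$ the Gauss curvature. For
$C^2_+$ bodies and small $t\ge0$, Tatarko and Werner \cite{TW1} obtained the
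expansion
\[
as_p(K+tB^n_2)=\sum_{k=0}^\infty \qv^p_k(K)\,t^k ,
\]
whose case $p=0$ is the classical Steiner formula. The $\qv^p_k$ are the
\emph{$L_p$-Steiner quermassintegrals}. They are linear combinations of curvature
integrals $\qw^p_{m,k}$, the \emph{$L_p$ Steiner coefficients}. In \cite{TW2}
both were studied on the class $\cC$ of convex bodies that have an inner and an
outer rolling ball. The definitions are recalled in Section~\ref{sec:def}.

\medskip\noindent
We give a new proof of the main theorem of \cite{TW2}, which is stated there for
$p\geq0$ and $p<-n$. It is obtained below from Propositions~\ref{finite}
and~\ref{closed} and Theorems~\ref{hom} and~\ref{val}.

\begin{main}
Let $p\in\R$, $p\neq-n$, and let $k,m\geq0$ be integers. Then $\qv^p_k$ and
$\qw^p_{m,k}$ are finite on $\cC$ and have the following properties.
\begin{itemize}
\item[(i)] They are homogeneous of degree $n\frac{n-p}{n+p}-k$.
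\item[(ii)] They are invariant under rotations and reflections.
\item[(iii)] They are valuations on $\cC$. More precisely, if $K,L\in\cC$ and
$K\cup L$ is convex, then $K\cup L$ and $K\cap L$ belong to $\cC$ and
\[
\qv^p_k(K\cup L)+\qv^p_k(K\cap L)=\qv^p_k(K)+\qv^p_k(L),
\]
and likewise for $\qw^p_{m,k}$.
\end{itemize}
\end{main}

\noindent
Finiteness, (i) and (ii) come from a curvature bound and a count of exponents,
essentially as in \cite{TW2}. The substance lies in the two assertions of (iii),
and these we prove differently.

\medskip\noindent
The identity in (iii) is proved in \cite{TW2} by the method of Sch\"utt
\cite{Schuett}, on which \cite{Ludwig,SWY,TW3} also rely. Each of the four
boundaries is cut into three pieces, the integrand is expanded into monomials in
the principal curvatures, and a quoted lemma identifies each monomial for
$K\cup L$ as a minimum and for $K\cap L$ as a maximum. None of this is needed. By
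the density theorem, the curvatures being compared are \emph{equal} almost
everywhere. Hence all four integrals have the same integrand, whatever its form,
and it remains to multiply it by
\[
\one_{\partial(K\cup L)}+\one_{\partial(K\cap L)}=\one_{\partial K}+\one_{\partial L}.
\]

\noindent
For the assertion that $K\cup L$ and $K\cap L$ are in $\cC$, the inner balls are
constructed in \cite{TW2} case by case with auxiliary cones, and the argument for
the outer balls is omitted. We get both balls for both bodies at once, from the
fact that two convex functions of one variable can be joined at a point of
tangency.

\medskip\noindent
The tools are classical. The equality of curvatures is a geometric form of the
fact that Lipschitz functions have the same derivative almost everywhere on the
set where they agree \cite[Section 3.1]{EG}; this is also the usual reason why
integral functionals on Sobolev spaces are valuations. That locality implies the
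valuation property was shown by Weil \cite{Weil} and Knoerr \cite{Knoerr} for
certain continuous functionals, whereas the $\qv^p_k$ are in general not
continuous. The description of rolling balls by support functions is standard
\cite[Section 3.2]{Schneider}, and general criteria for joining convex functions
are in \cite{BLP}. Apart from basic convexity and measure theory, we use without
proof only the two theorems stated in Section~\ref{sec:back}, the first of which
is needed already to define $\qv^p_k$.

\section{Background}\label{sec:back}

\subsection{Background from convex and differential geometry}

Throughout, $n\geq2$ and $\cK$ is the set of convex bodies in $\R^n$ with the
origin in their interior. We write $B^n_2(z,r)$ for the closed Euclidean ball with
center $z$ and radius $r$, $\cH$ for the $(n-1)$-dimensional Hausdorff measure and
$h_K(v)=\max_{x\in K}\langle x,v\rangle$ for the support function.

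Suppose that $K$ has a unique outer unit normal $u=N_K(x)$ at $x\in\partial K$.
Near $x$, the boundary is then parametrized by
\begin{equation}\label{graph}
\psi(y)=x+y-f_K(y)\,u ,
\end{equation}
where $f_K\geq0$ is a convex Lipschitz function on a neighborhood of $0$ in
$u^\perp$ and $f_K(0)=0$. One calls $x$ a \emph{normal point} if, in addition,
\begin{equation}\label{taylor}
f_K(y)=\tfrac12\,q_K(y)+o(\|y\|^2)
\end{equation}
for a quadratic form $q_K$ on $u^\perp$. The eigenvalues
$\kappa_1\le\dots\le\kappa_{n-1}$ of $q_K$ are the principal curvatures at $x$, and
\[
H_j=\binom{n-1}{j}^{-1}\sum_{i_1<\dots<i_j}\kappa_{i_1}\cdots\kappa_{i_j}.
\]
By the theorem of Alexandroff and Busemann--Feller, $\cH$-almost every boundary
point of a convex body is normal, and the principal curvatures are measurable
functions; see \cite[Section 2.6]{Schneider} and \cite{Hug}.

\subsection{Background from measure theory}

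The density theorem \cite[Corollary 2.14]{Mattila} says that if $\mu$ is a finite
Borel measure on $\R^n$ and $E$ is a Borel set, then for $\mu$-almost every
$x\in E$,
\begin{equation}\label{density}
\lim_{t\to0}\frac{\mu(B^n_2(x,t)\setminus E)}{\mu(B^n_2(x,t))}=0 .
\end{equation}

\section{$L_p$-Steiner quermassintegrals}

\subsection{Definitions}\label{sec:def}

The following two definitions are those of \cite{TW2}.

\begin{defi}
For $0<r\leq R$, let $\cC(r,R)$ consist of all $K\in\cK$ such that
\begin{equation}\label{roll}
B^n_2(x-ru,r)\subseteq K\subseteq B^n_2(x-Ru,R)
\end{equation}
whenever $x\in\partial K$ and $u$ is an outer unit normal at $x$. The class $\cC$
is the union of all $\cC(r,R)$.
\end{defi}

\noindent
Condition \eqref{roll} remains true when $r$ is decreased or $R$ is increased.
Thus any two bodies of $\cC$ lie in a common $\cC(r,R)$.

\begin{defi}
For $p\neq-n$ and integers $k,m\geq0$, let
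\begin{equation}\label{W}
\qw^p_{m,k}(K)=\int_{\partial K}\langle x,N_K(x)\rangle^{m-k+\frac{n(1-p)}{n+p}}\,
H_{n-1}^{\frac p{n+p}}\;P_m\,d\cH(x),
\end{equation}
where
\[
P_m=\sum_{\substack{i_1,\dots,i_{n-1}\geq0\\ i_1+2i_2+\dots+(n-1)i_{n-1}=m}}
\binom{\frac n{n+p}}{i_1+\dots+i_{n-1}}
\binom{i_1+\dots+i_{n-1}}{i_1,\dots,i_{n-1}}
\prod_{j=1}^{n-1}\binom{n-1}{j}^{i_j}H_j^{i_j},
\]
and let
\[
\qv^p_k(K)=\sum_{m=0}^k\binom{\frac{n(1-p)}{n+p}}{k-m}\,\qw^p_{m,k}(K).
\]
\end{defi}

\noindent
All we use about $P_m$ is that it is a homogeneous polynomial of degree $m$ in the
principal curvatures. The degree in (i) does not depend on $m$, so every assertion
of the Theorem passes from the $\qw^p_{m,k}$ to $\qv^p_k$ by linearity. From now
on we fix $p\ne-n$, $k$ and $m$, and denote the integrand of \eqref{W} by
$\varphi_K(x)$.

\subsection{The class $\cC$}

\begin{prop}\label{finite}
If $K\in\cC$, then $\varphi_K$ is bounded on the set of normal points. In
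particular, $\qw^p_{m,k}(K)$ and $\qv^p_k(K)$ are finite.
\end{prop}

\begin{proof}
At a normal point, \eqref{roll} gives for small $y$
\[
R-\sqrt{R^2-\|y\|^2}\leq f_K(y)\leq r-\sqrt{r^2-\|y\|^2},
\]
so $1/R\leq\kappa_i\leq1/r$ for all $i$. Also
$\langle x,N_K(x)\rangle=h_K(N_K(x))$ lies between two positive constants, because
$K\in\cK$. Hence every factor of $\varphi_K$ is bounded, whatever the signs of the
exponents.
\end{proof}

\begin{remark}
The range $-n<p<0$ is excluded in \cite[Example 4.2]{TW2} on account of the unit
ball of $\ell^n_s$, $s>2$. The curvatures of this body vanish at the coordinate
vectors, so it has no outer rolling ball and is not in $\cC$.
\end{remark}

\begin{prop}\label{closed}
If $K,L\in\cC(r,R)$ and $K\cup L$ is convex, then $K\cup L$ and $K\cap L$ are in
$\cC(r,R)$.
\end{prop}

\noindent
We use the following standard description of the class, and include its proof.

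\begin{lemma}\label{support}
A body $K\in\cK$ is in $\cC(r,R)$ if and only if $h_K-r\|\cdot\|$ and
$R\|\cdot\|-h_K$ are convex. In that case $h_K$ is differentiable at every
$w\neq0$, and $\nabla h_K(w)=x$ for any $x$ that maximizes
$\langle\cdot,w\rangle$ on $K$.
\end{lemma}

\begin{proof}
In terms of support functions, \eqref{roll} says that for all $v\in\R^n$,
\begin{equation}\label{tangent}
h_K(v)-r\|v\|\geq\langle x-ru,v\rangle
\qquad\text{and}\qquad
R\|v\|-h_K(v)\geq\langle Ru-x,v\rangle .
\end{equation}
Both are equalities on the ray through $u$, and every unit vector $u$ is an outer
normal at some $x$. So for $K\in\cC(r,R)$ the two functions are suprema of linear
functions, hence convex.

Conversely, let both be convex. Their sum $(R-r)\|\cdot\|$ is differentiable at
$w\neq0$, so each has only one subgradient at $w$ and is differentiable there.
Then so is $h_K$. If $x$ maximizes $\langle\cdot,w\rangle$ on $K$, then
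$h_K-\langle x,\cdot\rangle$ has a minimum at $w$, whence $\nabla h_K(w)=x$. Now
\eqref{tangent} holds because it says that the two convex functions lie above
their tangent planes at $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{closed}]
Let $w\neq0$, and let $x$ and $y$ maximize $\langle\cdot,w\rangle$ on $K$ and $L$,
respectively. The segment $[x,y]$ is covered by the closed sets $K$ and $L$ and
meets both. So it contains a point $z\in K\cap L$, and
$\langle z,w\rangle\geq\min\{h_K(w),h_L(w)\}$. This proves the first of the
familiar identities
\begin{equation}\label{minmax}
h_{K\cap L}=\min\{h_K,h_L\},\qquad h_{K\cup L}=\max\{h_K,h_L\},
\end{equation}
and the second is clear. Moreover, if $h_K(w)=h_L(w)$, then $z$ is a maximizer for
both bodies, and therefore $\nabla h_K(w)=z=\nabla h_L(w)$.

Let $(f,g)$ be either of the pairs
\[
\big(h_K-r\|\cdot\|,\ h_L-r\|\cdot\|\big),\qquad
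\big(R\|\cdot\|-h_K,\ R\|\cdot\|-h_L\big).
\]
Then $f$ and $g$ are convex, and away from $0$ they are differentiable and have
equal gradients wherever they have equal values. By \eqref{minmax} and
Lemma~\ref{support}, we must show that $\max\{f,g\}$ and $\min\{f,g\}$ are convex.
Only the minimum needs an argument.

By continuity it suffices to check the convexity inequality on segments $[a,b]$
that miss $0$. For this it is enough to find a convex function
$G\geq\min\{f,g\}$ on $[a,b]$ with equality at $a$ and $b$. If one of $f,g$
realizes the minimum at both ends, take that function. Otherwise, say,
$f(a)<g(a)$ and $f(b)>g(b)$. Choose $c\in[a,b]$ with $f(c)=g(c)$, and put $G=f$ on
$[a,c]$ and $G=g$ on $[c,b]$. The derivatives match at $c$, so $G$ has a
nondecreasing derivative along the segment and is convex.
\end{proof}

\section{Properties of the $L_p$-Steiner quermassintegrals}

\subsection{Homogeneity and Invariance}

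\begin{theorem}\label{hom}
Let $K\in\cC$, let $\lambda>0$ and let $T$ be an orthogonal map. Then
\[
\qw^p_{m,k}(\lambda TK)=\lambda^{n\frac{n-p}{n+p}-k}\,\qw^p_{m,k}(K),
\]
and likewise for $\qv^p_k$.
\end{theorem}

\begin{proof}
Clearly $\lambda TK\in\cC$. The similarity $x\mapsto\lambda Tx$ multiplies $\cH$
by $\lambda^{n-1}$ and $\langle x,N_K(x)\rangle$ by $\lambda$. It replaces $f_K$
by $y\mapsto\lambda f_K(T^{-1}y/\lambda)$, and so divides the principal curvatures
by $\lambda$. Thus \eqref{W} is multiplied by $\lambda$ to the power
\[
(n-1)+\Big(m-k+\frac{n(1-p)}{n+p}\Big)-\frac{(n-1)p}{n+p}-m
=n\,\frac{n-p}{n+p}-k. \qedhere
\]
\end{proof}

\noindent
For $p=1$ we have $\qv^1_k=\qw^1_{k,k}$, and the exponent of
$\langle x,N_K(x)\rangle$ in \eqref{W} is $0$. So we also recover the following
corollary of \cite{TW2}.

\begin{cor}
$\qv^1_k$ is invariant under rigid motions and homogeneous of degree
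$n\frac{n-1}{n+1}-k$.
\end{cor}

\subsection{Valuation property}

\begin{theorem}\label{val}
Let $K,L\in\cC$ be such that $K\cup L$ is convex. Then
\[
\qw^p_{m,k}(K\cup L)+\qw^p_{m,k}(K\cap L)=\qw^p_{m,k}(K)+\qw^p_{m,k}(L),
\]
and likewise for $\qv^p_k$.
\end{theorem}

\subsubsection{Proof of Theorem~\ref{val}}

The proof rests on one lemma, which involves neither rolling balls nor the union.

\begin{lemma}\label{local}
Any two bodies $K,L\in\cK$ have the same outer unit normal and the same principal
curvatures at $\cH$-almost every point of $E=\partial K\cap\partial L$.
\end{lemma}

\begin{proof}
Let $\mu$ be the restriction of $\cH$ to $\partial K$. Almost every $x\in E$ is a
normal point of both bodies and satisfies \eqref{density}. Fix such an $x$, let
$u=N_K(x)$, and let $\psi$ be the parametrization \eqref{graph} of $\partial K$.
As $\psi$ is bi-Lipschitz, \eqref{density} gives
\[
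\cH\big(\{y\in u^\perp:\ \|y\|\leq t,\ \psi(y)\notin E\}\big)=o(t^{n-1}).
\]
Hence $\psi^{-1}(E)$ meets every open cone in $u^\perp$ arbitrarily close to its
apex $0$. So for each unit vector $v\in u^\perp$ there are nonzero $y_j\to0$ with
$y_j/\|y_j\|\to v$ and $\psi(y_j)\in\partial L$.

Dividing $\langle\psi(y_j)-x,N_L(x)\rangle\leq0$ by $\|y_j\|$ and passing to the
limit, we get $\langle v,N_L(x)\rangle\leq0$. As $v$ is arbitrary,
$N_L(x)=\pm u$. The sign is $+$, since both normals have positive inner product
with $x$. Now $\psi(y_j)\in\partial L$ means that $f_K(y_j)=f_L(y_j)$ for large
$j$. Dividing by $\|y_j\|^2$ and using \eqref{taylor}, we get $q_K(v)=q_L(v)$.
Thus $q_K=q_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{val}]
We have $\inte(K\cap L)=\inte K\cap\inte L$ and
$\inte(K\cup L)=\inte K\cup\inte L$. For the latter, note that if
$x\in\inte(K\cup L)$, then $\lambda x$ lies in one of the two bodies for some
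$\lambda>1$, and $x$ is interior to that body because the origin is. Write down
$\one_{A\cup B}+\one_{A\cap B}=\one_A+\one_B$ for $K,L$ and for their interiors,
and subtract. The result is
\begin{equation}\label{ind}
\one_{\partial(K\cup L)}+\one_{\partial(K\cap L)}=\one_{\partial K}+\one_{\partial L}.
\end{equation}
Put $\varphi=\varphi_K$ on $\partial K$ and $\varphi=\varphi_L$ on
$\partial L\setminus\partial K$. By Proposition~\ref{finite}, $\varphi$ is
integrable on $\partial K\cup\partial L$. If $M$ is any of the four bodies, then
$\partial M\subseteq\partial K\cup\partial L$, and Lemma~\ref{local}, applied to
$M,K$ and to $M,L$, shows that $\varphi_M=\varphi$ almost everywhere on
$\partial M$. Therefore
\[
\qw^p_{m,k}(M)=\int_{\partial K\cup\partial L}\one_{\partial M}\,\varphi\,d\cH .
\]
Multiplying \eqref{ind} by $\varphi$ and integrating finishes the proof.
\end{proof}

\begin{remark}
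This proof shows by itself that the integrals for $K\cup L$ and $K\cap L$ exist.
Proposition~\ref{closed} serves only to place these two bodies in $\cC$.
\end{remark}

\end{document}
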